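\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\Sp}[1]{\mathsf S^{#1}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sP}{\mathsf P}
\newcommand{\sD}{\mathsf D}
\newcommand{\sX}{\mathsf X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\br}{\mathbf r}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{Sharp spectral gaps for qubit eSWAP circuits}
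\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the second-moment Hamiltonian of the open eSWAP chain on $n$
qubits has spectral gap
$\frac{\pi^2}{2}n^{-2}-\frac{4\pi}{\sqrt3}n^{-3}\log n+O(n^{-3})$, and we
identify the representations in which it is attained for large $n$. This
sharpens the $\Theta(n^{-2})$ estimate of Liang and Zhu and answers their
questions about the limit and the lowest excitation. We also show that the
complete-graph gap is exactly $1/2$ for every $n\ge4$, and we determine the
gap on every connected weighted graph up to a factor $2+O(1/n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The rate at which a random circuit approaches a unitary design is governed
by the spectral gap of its moment Hamiltonian \cite{HarrowLow,BHH}.
Conservation laws make this gap small. For $\mathrm U(1)$ symmetry, Hearth
et al.\ found diffusive modes \cite{Hearth}. Yada then showed that in many
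geometries a slower mode comes from the encounter of two random walkers, and
that it gives the order of the gap on lattices, on certain expanders and on
the complete graph \cite{Yada}. Lastres and Moudgalya related slow replica
dynamics to singularities of the ground-state manifold \cite{Lastres}.

For $\mathrm{SU}(2)$ symmetry, the two-qubit gates are, up to a phase, the
eSWAP gates $e^{-\mathrm it\tau_e}$, where $\tau_e$ swaps the pair of qubits
$e$. Li, Zheng, Liu, Jiang and Liu showed that these gates generate
symmetric $2$-designs and conjectured a diffusive gap on the chain
\cite{LiEtAl}. Polynomial convergence for ensembles with additional
four-local gates was obtained in \cite{LiZhengLiu}.

For a connected graph $G$ on $[n]=\{1,\dots,n\}$ with edge weights $w_e\ge0$,
the second-moment Hamiltonian acts on four replicas of the qubits by
\[
 H_G=\sum_e w_eh_e,\qquad
 h_e=I-\frac1{2\pi}\int_0^{2\pi}
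 (e^{-\mathrm it\tau_e})^{\otimes2}\otimes(e^{\mathrm it\tau_e})^{\otimes2}\,dt .
\]
The path $P_n$, the cycle $C_n$ and the complete graph $K_n$ carry unit
weights, and $H_n=H_{P_n}$. We write $\Delta$ for the least positive
eigenvalue and set $\alpha_n=1-\cos(\pi/n)$. Liang and Zhu proved the
conjecture of \cite{LiEtAl}. They showed that, for $n\ge4$,
\begin{equation}\label{eq:LZ}
 \left(\frac{n(n+2)}{6c_0}+\frac1{\alpha_n}\right)^{-1}\le\Delta(H_n)\le\alpha_n,
 \qquad \Delta(H_{K_n})\ge c_0\approx0.065
\end{equation}
\cite[Theorems~1.1 and 1.3]{LZ}. This places the limit points of
$n^2\Delta(H_n)$ between $0.36$ and $4.94$. They asked whether
$n^2\Delta(H_n)$ converges, which representation carries the gap, and how
$\Delta(H_{K_n})$ behaves for large $n$ \cite[Section~10]{LZ}. We answer all
three questions.

\subsection{Main results}

By Schur--Weyl duality, the moment space is a direct sum of copies of the
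products of Specht modules
\[
 \Sp{(n-r_1,r_1)}\otimes\Sp{(n-r_2,r_2)}\otimes
 \Sp{(n-r_3,r_3)}\otimes\Sp{(n-r_4,r_4)},\qquad 0\le r_a\le n/2 .
\]
We call this product the \emph{sector} $\br=(r_1,r_2,r_3,r_4)$. It is
invariant under $H_G$ and has multiplicity $\prod_a(n-2r_a+1)$. The
\emph{encounter sectors} are $(1,1,2,0)$, $(1,1,0,2)$, $(2,0,1,1)$ and
$(0,2,1,1)$.

\begin{theorem}\label{thm:chain}
As $n\to\infty$,
\begin{equation}\label{eq:main}
 \Delta(H_n)=\frac{\pi^2}{2n^2}-\frac{4\pi}{\sqrt3}\,\frac{\log n}{n^3}+O(n^{-3}).
\end{equation}
For all sufficiently large $n$, this eigenvalue is simple in each encounter
sector and occurs in no other sector. Its multiplicity is then
$4(n+1)(n-1)^2(n-3)$.
\end{theorem}

Thus $n^2\Delta(H_n)\to\pi^2/2$. The Laplacian eigenvalue $\alpha_n$ has the
correct leading term, but it is strictly larger than the gap for large $n$.

On the complete graph the answer is exact.

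\begin{theorem}\label{thm:complete}
For every $n\ge4$, we have $\Delta(H_{K_n})=1/2$.
\end{theorem}

For a general graph, let $L=\frac12\sum_ew_e(I-\tau_e)$ be the exclusion
Laplacian on functions of $k$-element subsets of $[n]$. The value of $k$
will be clear from the context. For $k=2$, let $(Wf)(e)=w_ef(e)$ and put
\[
 \theta_G(t)=\lambda_{\min}(L+tW),\qquad \theta_G=\theta_G(1).
\]
Then $\theta_G$ is the decay rate of two independent walkers that cross $e$
at rate $w_e/2$ and are killed on meeting. Up to normalisation, it is the
encounter rate of \cite{Yada}.

\begin{theorem}\label{thm:graphs}
For every connected weighted graph on $n\ge4$ vertices,
\[
 \frac{n-3}{2(n-1)}\,\theta_G\le\Delta(H_G)\le\frac{n-1}{n-3}\,\theta_G .
\]
\end{theorem}

This gives an $\mathrm{SU}(2)$ counterpart, at the second moment, of Yada's
$\mathrm U(1)$ estimates. Since $\theta_{K_n}=1$ and $\theta_{P_n}=\alpha_n$,
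the limiting constants $1/2$ and $1$ are both optimal. On the path we obtain
$\Delta(H_n)\ge\frac{n-3}{2(n-1)}\alpha_n$, which improves \eqref{eq:LZ} for
every $n\ge4$.

\subsection{Proof outline}

We use three constructions from \cite{LZ}: the splitting of $h_e$ into
interchange and reaction, the deletion recurrence on the complete graph
(a relative of Caputo's method \cite{Caputo}), and an equivariant map from
functions of pairs into the moment space.

We first run the recurrence in each sector separately. The complete-graph
gap turns out to be $1/2$ in the encounter sectors and at least $1-O(1/n)$
in all others. A comparison with the encounter process transfers these
bounds to any graph at a relative cost $O(1/n)$. On the path, it shows that
outside the encounter sectors the gap is at least $\alpha_n-O(n^{-3})$.

An encounter sector is a system of at most four particles. Its lowest state
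is essentially a function of two particles, whose values at contact are tied
by the reaction terms to the values of two three-particle functions at
triple contact. Triple contact has codimension two, so its capacity is of
order $1/\log n$. The pair is therefore killed at an effective rate
$\sqrt3\pi/(4\log n)$, which produces the second term of \eqref{eq:main}.

Section~\ref{sec:sectors} describes the sectors, and
Section~\ref{sec:complete} treats the complete graph.
Section~\ref{sec:comparison} proves the comparison.
Section~\ref{sec:exclusion} contains estimates for exclusion on the path,
which we use in Section~\ref{sec:log} to prove Theorem~\ref{thm:chain}.
Sections~\ref{sec:circuits} and \ref{sec:questions} give consequences for
circuits and open questions. Appendix~\ref{app} contains the exact
calculations needed for Theorem~\ref{thm:complete}. Throughout, $C$ denotes
an absolute constant that may change from line to line, and logarithms are
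natural.

\section{Sectors of the moment Hamiltonian}\label{sec:sectors}

We recall the facts needed from \cite{LZ} and then give coordinates for the
encounter sectors.

Let $s_e^{(a)}$ act as $\tau_e$ on replica $a$. Put
$S_e=\prod_as_e^{(a)}$ and $Z_e=s_e^{(1)}+s_e^{(2)}-s_e^{(3)}-s_e^{(4)}$.
Then $h_e=p_e+q_e$, where $p_e=\frac12(I-S_e)$ and $q_e$ projects onto the
joint eigenspaces of the $s_e^{(a)}$ with signs $(-,-,+,+)$ and $(+,+,-,-)$
\cite[Proposition~2.1]{LZ}. We write $E_G=\sum_ew_ep_e$ and
$R_G=\sum_ew_eq_e$. These operators commute with the \emph{replica
symmetries} $1\leftrightarrow2$, $3\leftrightarrow4$ and
$(1,2)\leftrightarrow(3,4)$, which permute the encounter sectors
transitively.

Let $\cS_n$ be the space fixed by the simultaneous action of $\Sn_n$ on all
replicas. Aldous' spectral-gap theorem \cite[Theorem~1.1]{CLR} says that, in
any unitary representation of $\Sn_n$, the operator
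$\frac12\sum_ew_e(I-\tau_e)$ is at least $\alpha_G$ on the complement of the
fixed vectors. Here $2\alpha_G$ is the gap of the graph Laplacian, so
$\alpha_{P_n}=\alpha_n$. In particular,
\begin{equation}\label{eq:aldous}
 E_G\ge\alpha_G\quad\text{on }\cS_n^\perp .
\end{equation}

Let $\Omega^{ab}$ be the normalised sum $\sum_j\mathbf e_j\otimes\mathbf e_j$
over a Young orthogonal basis of two equal Specht modules in replicas $a,b$.
The direct space is spanned by the vectors $\Omega^{13}\otimes\Omega^{24}$
in the sectors $(r,s,r,s)$, and the crossed space by the vectors
$\Omega^{14}\otimes\Omega^{23}$ in the sectors $(r,s,s,r)$. In the sector
$(r,r,r,r)$,
\begin{equation}\label{eq:overlap}
 \ip{\Omega^{13}\otimes\Omega^{24}}{\Omega^{14}\otimes\Omega^{23}}
 =1/\dim\Sp{(n-r,r)} .
\end{equation}
Let $\cG_n$ be the sum of the two spaces. We write $\sQ_n$, $\sP_n$, $\sD_n$
and $\sX_n$ for the orthogonal projections onto $\cS_n$, $\cG_n$, the direct
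space and the crossed space, and $R_n$ for the restriction of $R_{K_n}$ to
$\cS_n$. Then $\cG_n\subseteq\Ker R_n=\Ker H_G$, with equality for $n\ge5$
\cite[Propositions~3.3 and 4.1]{LZ}. Proposition~\ref{prop:half} below gives
equality for $n=4$ as well.

Let $\kappa_n(\br)$ be the least eigenvalue of $R_n$ on the part of
$\cS_n\ominus\cG_n$ in the sector $\br$, or $\infty$ if this part is zero.
Put $\epsilon(r)=r(n-r+1)$.

\begin{lemma}\label{lem:imbalance}
On the symmetric vectors of the sector $\br$,
\[
 R_n\ge\tfrac14\,|\epsilon(r_1)+\epsilon(r_2)-\epsilon(r_3)-\epsilon(r_4)|,
\]
with equality if $r_4=0$.
\end{lemma}

\begin{proof}
On $\Ker p_e$ we have $q_e=|Z_e|/4$. If $r_4=0$, then $Z_e\le0$ there. The
sum of all transpositions acts on $\Sp{(n-r,r)}$ by the sum of the contents,
which is $\binom n2-\epsilon(r)$. Summing over $e$ proves the lemma.
\end{proof}

Let $n\ge4$, and let $\mathcal M$ be the invariant subspace with $1,1,2,0$
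flipped qubits in the four replicas. Its elements are functions
$\psi(a,b;A)$ of two sites $a,b$ and a pair $A$. There are six
$\Sn_n$-orbits of arguments:
\[
\begin{array}{lll}
 O_1:\ A=\{a,b\}, & O_2:\ a=b\in A, & O_3:\ a\in A,\ b\notin A,\\
 O_4:\ b\in A,\ a\notin A,\quad & O_5:\ a=b\notin A,\quad
 & O_6:\ a\ne b,\ \ a,b\notin A .
\end{array}
\]
For $e=\{i,j\}$, set
$\partial_e\psi(A)=\psi(i,i;A)+\psi(j,j;A)-\psi(i,j;A)-\psi(j,i;A)$. The
definition of $q_e$ gives
\begin{equation}\label{eq:q}
 \|q_e\psi\|^2=\frac14|\partial_e\psi(e)|^2
 +\frac18\sum_{k\notin e}|\partial_e\psi(\{i,k\})+\partial_e\psi(\{j,k\})|^2
 +\frac14\sum_{A\cap e=\varnothing}|\partial_e\psi(A)|^2 .
\end{equation}

The functions of pairs decompose as
$\Sp{(n)}\oplus\Sp{(n-1,1)}\oplus\Sp{(n-2,2)}$, with projections
$\Pi_0,\Pi_1,\Pi_2$. The entries of $\Pi_2$ at equal, intersecting and
disjoint pairs are
\[
 \frac{n-3}{n-1},\qquad-\frac{n-3}{(n-1)(n-2)},\qquad\frac2{(n-1)(n-2)} .
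\]
The space $\mathcal M$ contains one copy of the sector $(1,1,2,0)$. Since
$\Sp{(n-2,2)}$ occurs once in $\Sp{(n-1,1)}\otimes\Sp{(n-1,1)}$, the symmetric
part of this sector is a line. It is spanned by the unit vector
\begin{equation}\label{eq:xi}
 \xi_*(a,b;A)=\frac{\Pi_2(A,\{a,b\})}{\sqrt{n(n-3)}}\quad(a\ne b),
 \qquad \xi_*(a,a;A)=0 .
\end{equation}
Lemma~\ref{lem:imbalance} gives $R_n\xi_*=\frac12\xi_*$. Outside $O_1$, the
entries of $\xi_*$ are $O(n^{-2})$ and their squares sum to $2/(n-1)$.

For a function $f$ of pairs, let $\hat f\in\mathcal M$ equal $f(A)$ on $O_1$
and vanish elsewhere. Then
\begin{equation}\label{eq:lift}
 \|\hat f\|^2=2\|f\|^2,\qquad
 \ip{\hat f}{H_G\hat f}=2\ip f{(L+\tfrac12W)f},\qquad
 \|\sP_n\hat f\|^2\le\frac2{n-1}\|\hat f\|^2 .
\end{equation}
The second identity follows from \eqref{eq:q}. For the inequality, note that
$\sQ_n\hat f$ is a multiple of the indicator of $O_1$, whose squared cosine
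with $\xi_*\perp\cG_n$ is $(n-3)/(n-1)$.

Finally, $\dim\Sp{(m-r,r)}=\frac{m-2r+1}{m-r+1}\binom mr$. This is
$m(m-3)/2$ for $r=2$, and $\binom mr\ge\binom m3$ for $3\le r\le m/2$. Hence,
for $m\ge7$,
\begin{equation}\label{eq:dim}
 \dim\Sp{(m-r,r)}\ge
 \begin{cases}m(m-1)/3,&2\le r<m/2,\\ m(m-1)/6,&r=m/2.\end{cases}
\end{equation}

\section{The low reaction spectrum on the complete graph}\label{sec:complete}

We determine the gap of $R_n$ and then separate the encounter sectors from
the others.

Operators with index $n-1$ or $n-2$ act on the first $n-1$ or $n-2$ sites.
By the branching rule \cite{Sagan}, the sector $\br$ restricts to sectors
$\br'$ with $r_a'\in\{r_a-1,r_a\}$. Put $T_n=n\sQ_n\sP_{n-1}\sQ_n$. Counting
pairs gives $(n-2)R_n=n\sQ_nR_{n-1}\sQ_n$ on $\cS_n$ \cite[Lemma~5.4]{LZ}.
Consequently, if $T_n\le\tau<n$ on the part of $\cS_n\ominus\cG_n$ in the
sector $\br$, then
\begin{equation}\label{eq:rec}
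 \kappa_n(\br)\ge\frac{n-\tau}{n-2}\,\min_{\br'}\kappa_{n-1}(\br').
\end{equation}
By \cite[Proposition~5.2]{LZ},
\begin{equation}\label{eq:single}
 n\sQ_n(\sD_{n-1}-\sD_n)\sQ_n\le\frac n{n-1},\qquad
 n\sQ_n(\sX_{n-1}-\sX_n)\sQ_n\le\frac n{n-1}.
\end{equation}
Splitting $\Sn_n$ into its two double cosets of $\Sn_{n-1}$ also gives
\begin{equation}\label{eq:coset}
 n\sD_{n-1}\sQ_n\sX_{n-1}=\sD_{n-1}\bigl(I+(n-1)S_{\{n-1,n\}}\bigr)\sX_{n-1}.
\end{equation}

\subsection{The exact gap}

\begin{proposition}\label{prop:half}
For every $n\ge3$ and every sector, $\kappa_n(\br)\ge1/2$.
\end{proposition}

\begin{proof}
The operator $R_3$ has gap $3/4$ and kernel of dimension $544$
\cite[Proposition~5.6]{LZ}. Since $\dim\cG_3=2\cdot20^2-4^4=544$, the claim
holds for $n=3$. Let $n\ge4$ and argue by induction. By \eqref{eq:rec}, a
sector is settled once we know that $T_n\le2$ on its part of
$\cS_n\ominus\cG_n$. This follows from \eqref{eq:single} if $\sD_{n-1}$ or
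$\sX_{n-1}$ vanishes on the sector.

Otherwise, each of $r_1,r_2$ differs from each of $r_3,r_4$ by at most one.
Up to replica symmetries, either $\br=(r,r,r+1,r-1)$ or all entries lie in
some $\{r,r+1\}$. We have
\[
 2\epsilon(r)-\epsilon(r+1)-\epsilon(r-1)=2,\qquad
 \epsilon(r+1)-\epsilon(r)=n-2r\ge2\quad(r+1\le n/2).
\]
Lemma~\ref{lem:imbalance} therefore leaves only the sectors $(r,r,r,r)$ and
$(r,r+1,r,r+1)$. For $r=0$, their symmetric parts are lines in $\cG_n$. The
cases $r\ge1$ are Lemmas~\ref{lem:1111}--\ref{lem:equal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The operator $H_{K_n}$ preserves $\cS_n$, where it equals $R_n$. On
$\cS_n^\perp$ it is at least $n/2$ by \eqref{eq:aldous}. Now use
Proposition~\ref{prop:half} and $R_n\xi_*=\frac12\xi_*$.
\end{proof}

\subsection{The remaining sectors}

\begin{proposition}\label{prop:second}
If $\br$ is not an encounter sector, then $\kappa_n(\br)\ge1-C/n$.
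\end{proposition}

\begin{proof}
We may assume that $n$ is large.

Suppose first that $\max_ar_a\le3$. Index the one-site basis by the sets
$B\subseteq\{1,2,3,4\}$ of flipped replicas. Let $b_B$ be the corresponding
bosonic annihilation operators, and put $N_B=b_B^*b_B$. The symmetric part of
the sector can be realised as the symmetric vectors that have $r_a$ flips in
replica $a$ and are killed by the four raising operators
\[
 J_a=\sum_{B\not\ni a}b_B^*b_{B\cup\{a\}} .
\]
At most $12$ particles have $B\ne\varnothing$. Hence $b_\varnothing$ and
$b_\varnothing^*$ multiply norms by at least $\sqrt{n-C}$, while the other
$b_B,b_B^*$ are bounded. Let $\xi$ be a unit vector in this space with
$\ip\xi{R_n\xi}\le1$. From $J_a\xi=0$ we get $\|b_{\{a\}}\xi\|\le Cn^{-1/2}$.

The range of $q_e$ has an orthonormal basis of products of singlets in
replicas $1,2$ and standard triplet vectors in replicas $3,4$, or the
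reverse. Accordingly $R_n=\sum_jY_j^*Y_j$, where each $Y_j$ is quadratic in
the $b_B$. If $B$ contains $\{1,2\}$ or $\{3,4\}$, one of the $Y_j$ is a
non-zero multiple of $b_\varnothing b_B$ plus terms without $b_\varnothing$.
Thus $\|b_B\xi\|\le Cn^{-1/2}$ for these sets too. It follows that $\xi$ has
weight at least $1-C/n$ on the \emph{light} occupation states, by which we
mean those using only $B=\varnothing,13,14,23,24$.

Another of the $Y_j$ is $(b_3b_{123}-b_{13}b_{23})/\sqrt2$. Since $b_{123}$
commutes with $J_3$,
\[
 \|b_3b_{123}\xi\|\le Cn^{-1/2}\|b_{123}\xi\|\le C/n .
\]
Adding the contributions of this operator and its three images under replica
symmetries, we obtain
\begin{equation}\label{eq:count}
 \ip\xi{R_n\xi}\ge\tfrac12\ip\xi{(N_{13}+N_{24})(N_{14}+N_{23})\xi}-C/n .
\end{equation}
On a light state, the product in \eqref{eq:count} can equal $1$ only if $\br$
is an encounter sector. It vanishes only on the purely direct state, which
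exists when $r_1=r_3$ and $r_2=r_4$, and on the purely crossed state, which
exists when $r_1=r_4$ and $r_2=r_3$. The number of these states is the
dimension of $\cG_n$ in the sector.

If $\kappa_n(\br)\le1$, the span of a corresponding eigenvector and the ground
vectors therefore contains a unit vector $\xi$ orthogonal to these states.
For this vector, \eqref{eq:count} gives
$\kappa_n(\br)\ge\ip\xi{R_n\xi}\ge1-C/n$.

Suppose next that $\max_ar_a\ge4$. Since $S_{\{n-1,n\}}$ commutes with
$\sX_{n-2}$, equations \eqref{eq:coset}, \eqref{eq:overlap} and \eqref{eq:dim}
give, on this sector,
\[
 \|\sD_{n-1}\sQ_n\sX_{n-1}\|\le\|\sD_{n-2}\sX_{n-2}\|\le Cn^{-2}.
\]
Put $\mathsf A=\sqrt n\,\sQ_n(\sD_{n-1}-\sD_n)$ and
$\mathsf B=\sqrt n\,\sQ_n(\sX_{n-1}-\sX_n)$. Then
$\|\mathsf A^*\mathsf B\|\le C/n$, so \eqref{eq:single} yields
$\|\mathsf A\mathsf A^*+\mathsf B\mathsf B^*\|\le1+C/n$. We also have
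$\sP_{n-1}\le\frac{n-2}{n-3}(\sD_{n-1}+\sX_{n-1})$
\cite[Proposition~4.4]{LZ}. Hence \eqref{eq:rec} holds with $\tau=3/2$, and no
$\br'$ in it is an encounter sector.

Let $m_n\ge1/2$ be the minimum of $\kappa_n(\br)$ outside the encounter
sectors. For a fixed $C$ and all large $n$, we have shown that
\[
 m_n\ge\min\Bigl\{1-\frac Cn,\ \Bigl(1+\frac1{2n}\Bigr)m_{n-1}\Bigr\}.
\]
The product of the factors $1+1/(2n)$ diverges, so $m_n\ge1-C/n$ for
arbitrarily large $n$. This bound then persists, because
$(1+\frac1{2n})(1-\frac C{n-1})\ge1-\frac Cn$ for large $n$.
\end{proof}

\section{Comparison with the encounter process}\label{sec:comparison}

We now transfer a complete-graph bound in one sector to an arbitrary graph.

\begin{proposition}\label{prop:comparison}
Let $n\ge4$ and $0<\kappa\le\min\{1,\kappa_n(\br)\}$. On the orthogonal
complement of $\cG_n$ in the sector $\br$,
\[
 H_G\ge\kappa\,\frac{n-3}{n-1}\,\theta_G .
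\]
\end{proposition}

\begin{proof}
Let $u$ be a one-particle eigenfunction with eigenvalue $\alpha_G$. Then
$u(x)-u(y)$ is an eigenfunction for two independent walkers and vanishes when
they meet. Thus $\theta_G\le\alpha_G$, and $E_G-\theta_G\ge0$ on $\cS_n^\perp$.

Take $\psi\perp\cG_n$ in the sector and write $\psi=\xi+y$ with
$\xi=\sQ_n\psi$. We may assume that $\xi\ne0$. Put $\zeta=R_n^{-1}\xi$ and
define a map on functions of pairs by $\Phi f=\sum_ef(e)q_e\zeta$. It is
$\Sn_n$-equivariant, so $\Phi^*\Phi=\sum_j\omega_j\Pi_j$ for some
$\omega_j\ge0$. We claim that
\begin{equation}\label{eq:omega}
 \max\{\omega_1,\ \omega_2,\ \|q_e\zeta\|^2\}\le M,
 \qquad\text{where }M=\frac{2\|\xi\|^2}{\kappa\,n(n-3)} .
\end{equation}
Both $\frac{n(n-3)}2\omega_2$ and $\binom n2\|q_e\zeta\|^2$ are at most
$\Tr\Phi^*\Phi=\ip\zeta{R_n\zeta}\le\|\xi\|^2/\kappa$. For $\omega_1$, use the
map sending a vertex to the indicator of the pairs containing it. Its squared
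singular value on the standard module is $n-2$, so
\[
 (n-1)(n-2)\,\omega_1\le\sum_i\Bigl\|\sum_{e\ni i}q_e\zeta\Bigr\|^2
 \le\ip\zeta{(R_n^2+R_n)\zeta}\le\frac2\kappa\|\xi\|^2 .
\]
The middle inequality holds because $q_eq_{e'}\ge0$ for disjoint pairs. This
proves \eqref{eq:omega}.

Let $g=\Phi^*\psi$. Its constant part $\Phi^*\xi$ takes the value
$\|\xi\|^2/\binom n2$, and its mean-zero part is $\Phi^*y$. Since
$L\Phi^*=\Phi^*E_G$,
\begin{align*}
 \ip g{(L-\theta_G)g}
 &=\|\Phi^*(E_G-\theta_G)^{1/2}y\|^2-\theta_G\|\xi\|^4\Big/\binom n2\\
 &\le M\Bigl(\ip y{(E_G-\theta_G)y}-\kappa\,\frac{n-3}{n-1}\,\theta_G\|\xi\|^2\Bigr).
\end{align*}
Moreover,
$\ip g{Wg}=\sum_ew_e|\ip{q_e\zeta}{q_e\psi}|^2\le M\ip\psi{R_G\psi}$. Adding
these bounds and using $L+W\ge\theta_G$, we obtain
\[
 \ip\psi{H_G\psi}\ge\theta_G\Bigl(\|y\|^2+\kappa\,\frac{n-3}{n-1}\|\xi\|^2\Bigr).
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
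The lower bound is Proposition~\ref{prop:comparison} with $\kappa=1/2$. For
the upper bound, let $f$ be a lowest eigenvector of $L+W$. By
\eqref{eq:lift}, the Rayleigh quotient of $(I-\sP_n)\hat f$ is at most
$\frac{n-1}{n-3}\theta_G$.
\end{proof}

\section{Exclusion estimates on the path}\label{sec:exclusion}

We solve the killed two-particle problem and then bound the values of three-
and four-particle functions at contact. In this section and the next, $G=P_n$.
A vector is \emph{even} if it is fixed by the reflection $i\mapsto n+1-i$. Put
\[
 \ell_n=\frac4{\sqrt3\,\pi}\log n .
\]

\begin{lemma}\label{lem:robin}
Let $\ell\ge0$ and $\nu=\pi/(n+\ell)$, and define $t$ by
$1/t=1+\cot(\nu/2)\tan(\nu\ell/2)$. Then $\theta_{P_n}(t)=1-\cos\nu$, with
eigenfunction
\[
 \phi(x,y)=\cos\nu(x-\tfrac12)-\cos\nu(y-\tfrac12+\ell),\qquad x<y .
\]
In particular, $\theta_{P_n}=\alpha_n$. If $1/t=\ell_n+O(1)$, then
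$\theta_{P_n}(t)$ has the expansion on the right of \eqref{eq:main}.
\end{lemma}

\begin{proof}
The formula for $\phi$ satisfies the free eigenvalue equation and the
reflecting conditions $\phi(0,y)=\phi(1,y)$ and $\phi(x,n+1)=\phi(x,n)$. At
$y=x+1$, the two blocked moves would contribute
$2\sin\frac\nu2\cos\frac{\nu\ell}2\sin\nu(x+\frac\ell2)$. This equals
$t\phi(x,x+1)$, because
\begin{equation}\label{eq:contact}
 \phi(x,x+1)=2\sin\frac{\nu(\ell+1)}2\,\sin\nu\Bigl(x+\frac\ell2\Bigr).
\end{equation}
Hence $(L+tW)\phi=(1-\cos\nu)\phi$. Since $\phi>0$, this is the lowest
eigenvalue. For $\ell=O(\log n)$ we have $1/t=\ell+1+o(1)$ and
$1-\cos\nu=\frac{\pi^2}{2}n^{-2}-\pi^2\ell n^{-3}+o(n^{-3})$, which gives the
last assertion.
\end{proof}

From now on, $n$ is large. We compare exclusion with independent particles on
a shortened path, a device used for the Heisenberg chain by Napi\'orkowski and
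Seiringer \cite{NS}. Let $2\le k\le4$ and $m=n-k+1$. For a function $v$ of
$k$-subsets, let $\tilde v$ be the symmetric function on $[m]^k$ with
\[
 \tilde v(y_1,\dots,y_k)=v(\{y_1,y_2+1,\dots,y_k+k-1\}),\qquad y_1\le\dots\le y_k .
\]
Let $\tilde L$ be one half of the Laplacian of the grid $[m]^k$, and let
$\mathcal Z$ be the set of points with two equal coordinates. Each exclusion
move corresponds to at most $k!$ grid edges. Each subset corresponds to at
most $k!$ points, with equality outside $\mathcal Z$. Hence
\begin{equation}\label{eq:grid}
 \ip{\tilde v}{\tilde L\tilde v}\le k!\ip v{Lv},\qquad
 \|\tilde v\|^2\le k!\|v\|^2\le\|\tilde v\|^2+C\sum_{\mathcal Z}|\tilde v|^2 .
\end{equation}
Applying $\max|F|^2\le2m^{-1}\|F\|^2+2m\|\nabla F\|^2$ along coordinate lines
gives
\begin{equation}\label{eq:wall}
 \sum_{\mathcal Z}|\tilde v|^2\le\frac Cn
 \bigl(\|\tilde v\|^2+n^2\ip{\tilde v}{\tilde L\tilde v}\bigr).
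\end{equation}

\begin{lemma}\label{lem:even}
In $\mathcal M$, every even $y\perp\cS_n$ satisfies
$\ip y{E_{P_n}y}\ge\frac32\alpha_n\|y\|^2$. The same bound holds for $L$ on
even mean-zero functions of $k$-subsets, $k\le4$.
\end{lemma}

\begin{proof}
It suffices to consider one non-trivial irreducible constituent. Its first
row has length at least $n-4$. In the standard module, even vectors are
orthogonal to the first cosine mode, so the bound is $1-\cos(2\pi/n)$. A
module with more than two rows has no vector fixed by
$\Sn_{\lfloor n/2\rfloor}\times\Sn_{\lceil n/2\rceil}$, by Young's rule.
Dropping the middle edge and applying Aldous' theorem to both halves gives
the bound $\alpha_{\lceil n/2\rceil}$. Both bounds are asymptotic to
$4\alpha_n$.

The remaining modules $\Sp{(n-k,k)}$, $2\le k\le4$, occur in the functions of
$k$-subsets. On symmetric functions, the spectrum of $\tilde L$ begins
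$0,\alpha_m,2\alpha_m$. By \eqref{eq:grid}, \eqref{eq:wall} and the min--max
principle, the third eigenvalue of $L$ is at least $(2-C/n)\alpha_n$. The
first two eigenvalues, $0$ and $\alpha_n$, belong to the trivial and standard
modules.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $T$ and $I$ range over intervals of three and four sites. For functions
$v$ of triples and $u$ of quadruples,
\begin{equation}\label{eq:rough}
 \max_T|v(T)|^2+\frac1{\log n}\sum_T|v(T)|^2\le C\ip v{(L+\alpha_n)v},\qquad
 \sum_I|u(I)|^2\le C\ip u{(L+\alpha_n)u}.
\end{equation}
If $v$ is even and has mean zero, then
\begin{equation}\label{eq:sharp}
 \sum_T|v(T)|^2\le\Bigl(\frac{\ell_n}4+C\Bigr)\,6\ip v{(L-\alpha_n)v}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_n$ and $d\mu(t)=(1+6\alpha t)e^{-\alpha t}dt$. The function
\[
 F(x)=\int_0^\infty e^{-xt}\,d\mu(t)=\frac1{x+\alpha}+\frac{6\alpha}{(x+\alpha)^2}
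\]
satisfies $1/F(x)\le x+\alpha$ for $x\ge0$, and $1/F(x)\le x-\alpha$ for
$x\ge2\alpha$. Intervals correspond to the diagonal of $[m]^k$. The
compression of $F(\tilde L)$ to this diagonal is the matrix
$\Gamma_k(i,j)=\int\mathsf k_t(i,j)^k\,d\mu(t)$, where $\mathsf k_t$ is the heat
kernel on $[m]$ with jump rates $1/2$. For every function $z$ on the grid,
\begin{equation}\label{eq:dual}
 \sum_i|z(i,\dots,i)|^2\le\|\Gamma_k\|\,\ip z{F(\tilde L)^{-1}z}.
\end{equation}
A single term obeys the same bound with $\Gamma_k(i,i)$ in place of
$\|\Gamma_k\|$.

The cosine expansion gives $\mathsf k_t\le C((1+t)^{-1/2}+m^{-1})$. Hence the
entries of $\Gamma_3$ and the row sums of $\Gamma_4$ are bounded. Thus
\eqref{eq:rough} will follow from
\begin{equation}\label{eq:gamma}
 \|\Gamma_3\|\le\frac{\log n}{\sqrt3\,\pi}+C=\frac{\ell_n}4+C .
\end{equation}

Let $\mathsf g_t$ be the heat kernel on $\mathbb Z$. It has variance $t$ and
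decreases in $|x|$, so $\mathsf g_t(x)\le3t/|x|^3$. Put
$d=\min\{i+j-1,\,2m+1-i-j\}\le m$. The method of images gives
$0\le\mathsf k_t(i,j)-\mathsf g_t(i-j)\le Ct/d^3$. Therefore
$\mathsf k_t(i,j)^3-\mathsf g_t(i-j)^3$ is at most $C/d^3$ for $t\le d^2$, and
at most $C(t^{-3/2}+m^{-3})$ for $t\ge d^2$. Integrating,
\[
 0\le\Gamma_3(i,j)\le\int\mathsf g_t(i-j)^3\,d\mu(t)+\frac Cd .
\]
The matrix with entries $1/d$ has norm at most $2\pi$ by Hilbert's
inequality. The convolution term has norm at most
$\int\sum_x\mathsf g_t(x)^3\,d\mu(t)$. For $t\ge1$, Laplace's method gives
\[
 \sum_x\mathsf g_t(x)^3=\frac1{4\pi^2}\iint_{[-\pi,\pi]^2}
 e^{-t(3-\cos a-\cos b-\cos(a+b))}\,da\,db=\frac1{2\sqrt3\,\pi t}+O(t^{-2}).
\]
Since $\int_1^\infty t^{-1}d\mu(t)=2\log n+O(1)$, this proves \eqref{eq:gamma}.

Now let $v$ be even with mean zero, and put $\cF=6\ip v{(L-\alpha)v}$.
Lemma~\ref{lem:even} gives $\ip v{Lv}+n^{-2}\|v\|^2\le C\cF$, so
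$\sum_{\mathcal Z}|\tilde v|^2\le Cn\cF$ by \eqref{eq:wall}. Write
$\tilde v=c+z$, where $c$ is the mean of $\tilde v$. As $v$ has mean zero,
$|c|\le Cn^{-3}\sum_{\mathcal Z}|\tilde v|$, whence $|c|^2\le Cn^{-3}\cF$. With
\eqref{eq:grid}, these bounds give
\[
 \ip z{(\tilde L-\alpha)z}\le(1+C/n)\cF .
\]
The function $z$ is even under the reflection of all coordinates and has mean
zero. Its spectral support therefore lies in $[2\alpha,\infty)$. By
\eqref{eq:dual} and \eqref{eq:gamma},
$\sum_i|z(i,i,i)|^2\le(\ell_n/4+C)\cF$. Since $m|c|^2\le Cn^{-2}\cF$, the
triangle inequality gives \eqref{eq:sharp}.
\end{proof}

\section{The logarithmic correction}\label{sec:log}

We prove matching bounds in the space $\mathcal M$. Write $E=E_{P_n}$ and
$R=R_{P_n}$.

\subsection{A trial vector}

\begin{proposition}\label{prop:upper}
We have $\Delta(H_n)\le\theta_{P_n}(t)+Cn^{-3}$ for some $t$ with
$1/t=\ell_n+O(1)$.
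\end{proposition}

\begin{proof}
Take $\ell=\ell_n$ in Lemma~\ref{lem:robin}. Then $\|\phi\|^2$ has order $n^2$
and $t=1/\ell+O(\ell^{-2})$. Put
$\beta(z)=2\sin\frac{\nu(\ell+1)}2\sin\nu(z+\frac{\ell-1}2)$. By
\eqref{eq:contact}, $\beta(i+\frac12)=\phi(i,i+1)$. Also
$|\beta^{(j)}|\le Cn^{-1-j}\log n$ for $j\le2$.

For a point of the cube $[\frac12,n+\frac12]^3$, let $z$ be the mean of its
coordinates and let $\varrho\le n$ be its distance from the diagonal. Define
the continuous symmetric function
\[
 U=\frac{\beta(z)}2\,\min\Bigl\{1,\frac{\log(n/\varrho)}{\log n}\Bigr\}.
\]
Off the cylinder $\varrho=1$, it satisfies
\begin{equation}\label{eq:U}
 |U|\le\frac Cn\log\frac{2n}{1+\varrho},\qquad
 |\nabla^jU|\le\frac C{n(1+\varrho)^j}\quad(j=1,2).
\end{equation}
Let $\psi=\hat\phi+\psi'$, where $\psi'$ vanishes on $O_1\cup O_5\cup O_6$
and, for distinct $a,b,c$,
\[
 \psi'(a,b;\{a,c\})=\psi'(a,b;\{b,c\})=U(a,b,c),\qquad
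 \psi'(a,a;\{a,c\})=2U(a,a,c).
\]
There are $O(nr)$ lattice points with $r-1\le\varrho\le r$, so \eqref{eq:U}
gives $\|\psi'\|^2\le Cn$. Together with \eqref{eq:lift}, this yields
$\|(I-\sP_n)\psi\|^2\ge2\|\phi\|^2-Cn$.

For $e=\{i,i+1\}$, the third expression in \eqref{eq:q} vanishes. The first
two are
\begin{gather*}
 \beta(i+\tfrac13)+\beta(i+\tfrac23)-2\beta(i+\tfrac12)=O(n^{-2}\log n),\\
 2U(i,i,k)+2U(i+1,i+1,k)-4U(i,i+1,k)=O\bigl(n^{-1}|i-k|^{-1}\bigr).
\end{gather*}
Thus $\ip\psi{R\psi}\le C/n$. In the same way, the interchange energy on $O_2$
is at most $C\sum_{a\ne c}n^{-2}|a-c|^{-2}\le C/n$.

On $O_3$ and $O_4$, exchanging two occupied sites leaves $U$ unchanged. The
interchange energy on each of these orbits is therefore at most one half of
the sum of the squared increments of $U$ over the edges of $[n]^3$. By
\eqref{eq:U}, replacing this sum by an integral costs
$O(\sum n^{-2}(1+\varrho)^{-3})=O(1/n)$. The gradients of $z$ and $\varrho$ are
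orthogonal, and the volume element is $2\sqrt3\,\pi\varrho\,d\varrho\,dz$. The
term containing $\beta'$ contributes $O(1/n)$. Enlarging the cube to the
cylinder $\varrho\le n$, we obtain
\[
 \frac12\int|\nabla U|^2\le\frac{\sqrt3\,\pi}{4\log n}
 \int_{1/2}^{n+1/2}\beta(z)^2\,dz+\frac Cn\le t\ip\phi{W\phi}+\frac Cn .
\]
The last step uses $\int\beta^2=\ip\phi{W\phi}+O(\ell^2/n^2)$ and
$\ip\phi{W\phi}=O(\ell^2/n)$. Altogether,
\[
 \ip\psi{H_n\psi}\le2\ip\phi{(L+tW)\phi}+C/n=2\theta_{P_n}(t)\|\phi\|^2+C/n .
\]
Dividing by $\|(I-\sP_n)\psi\|^2$ completes the proof.
\end{proof}

\subsection{The matching lower bound}

\begin{proposition}\label{prop:lower}
There is $t$ with $1/t=\ell_n+O(1)$ such that every eigenvalue
$\lambda<\alpha_n$ of $H_n$ in an encounter sector satisfies
$\lambda\ge\theta_{P_n}(t)-Cn^{-3}$.
\end{proposition}

\begin{proof}
Let $\psi\in\mathcal M$ be a corresponding unit eigenvector in the sector
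$(1,1,2,0)$. The reflection commutes with $H_n$. Odd vectors are orthogonal to
$\cS_n$ and so have Rayleigh quotient at least $\alpha_n$. Hence $\psi$ is
even. Lemma~\ref{lem:even} then gives $\|\sQ_n\psi\|^2\ge1/3$, and $\sQ_n\psi$
is a multiple of $\xi_*$.

Let $f(A)$ be the mean of $\psi$ over the two points of $O_1$ with pair $A$.
Let $\psi_0$ be the restriction of $\sQ_n\psi$ to the complement of $O_1$. For
$j=3,4$, let $v_j(T)$ be the mean of $\psi-\psi_0$ over the six points of $O_j$
that occupy the triple $T$, and let $\hat v_j$ be its lift to $O_j$. Write
\[
 \psi=\hat f+\psi_0+\hat v_3+\hat v_4+\eta .
\]
The summands lie in mutually orthogonal $\Sn_n$-invariant subspaces. The last
three are even and orthogonal to $\cS_n$. By the description of $\xi_*$ after
\eqref{eq:xi}, we have $\|f\|^2\ge1/C$ and $\|\psi_0\|^2\le C/n$, and the
entries of $\psi_0$ are $O(n^{-2})$. Put
\[
 \cF_j=6\ip{v_j}{(L-\lambda)v_j},\qquad
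 \cF_*=\ip\eta{(E-\lambda)\eta}+\ip\psi{R\psi}+n^{-3}.
\]
The equation $\ip\psi{(H_n-\lambda)\psi}=0$ gives
\begin{equation}\label{eq:budget}
 2\ip f{(L-\lambda)f}+\cF_3+\cF_4+\cF_*\le Cn^{-3}.
\end{equation}
By Lemma~\ref{lem:even},
\begin{equation}\label{eq:slack}
 \ip{v_j}{(L+\alpha_n)v_j}\le C\cF_j,\qquad
 \ip\eta{(E+\alpha_n)\eta}+\ip\psi{R\psi}+n^{-3}\le C\cF_* .
\end{equation}

For $e=\{i,i+1\}$, let $T_e=\{i,i+1,i+2\}$, except that the last edge reuses
the last triple. Choose an interval $I_e\supset T_e$ of four sites. For
families of numbers indexed by the edges, write $x_e\simeq y_e$ if
$\sum_e|x_e-y_e|^2\le C\cF_*$. We claim that
\begin{equation}\label{eq:match}
 f(e)\simeq v_3(T_e)+v_4(T_e).
\end{equation}

Consider only points whose sites all lie in $I_e$. At such points
$\psi_0\simeq0$. Two such points of the same orbit are joined by a bounded
number of adjacent transpositions inside $I_e$, and each move is used for a
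bounded number of edges $e$. By \eqref{eq:slack}, the values of $\eta$ at the
two points are related by $\simeq$. For $j=3,4$, the values of $\eta$ at the
points of $O_j$ occupying $T_e$ sum to zero, so $\psi\simeq v_j(T_e)$ at these
points. On $O_6$, apply \eqref{eq:rough} to the mean of $\eta$ over the points
occupying each quadruple. This gives $\psi\simeq0$ on $O_6$.

Each expression inside an absolute value in \eqref{eq:q} is also $\simeq0$.
The third, with $A=I_e\setminus e$, gives $\psi\simeq0$ on $O_5$. The second,
with $\{k\}=T_e\setminus e$, then gives $\psi\simeq v_3(T_e)+v_4(T_e)$ on
$O_2$. The first now gives \eqref{eq:match}.

By \eqref{eq:sharp}, and by \eqref{eq:rough} for the repeated triple,
$\sum_e|v_j(T_e)|^2\le\Lambda\cF_j$ with $\Lambda=\ell_n/4+C$. The triangle and
Cauchy--Schwarz inequalities, applied to \eqref{eq:match}, give
\[
 \ip f{Wf}\le\Bigl(\sqrt{\Lambda\cF_3}+\sqrt{\Lambda\cF_4}+\sqrt{C\cF_*}\Bigr)^2
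 \le(2\Lambda+C)(\cF_3+\cF_4+\cF_*).
\]
Set $1/t=2(2\Lambda+C)=\ell_n+O(1)$. Then \eqref{eq:budget} yields
$\ip f{(L+tW-\lambda)f}\le Cn^{-3}$. Since $\|f\|^2\ge1/C$, the proposition
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Proposition~\ref{prop:upper} and Lemma~\ref{lem:robin} give the upper bound in
\eqref{eq:main}. By Propositions~\ref{prop:second} and \ref{prop:comparison},
every positive eigenvalue outside the encounter sectors is at least
$(1-C/n)\alpha_n\ge\frac{\pi^2}2n^{-2}-Cn^{-3}$. For large $n$, the gap is
therefore smaller than $\alpha_n$ and is attained only in the encounter
sectors. Proposition~\ref{prop:lower} and Lemma~\ref{lem:robin} give the lower
bound.

The four encounter sectors are unitarily equivalent. In each of them,
$H_n\ge\alpha_n$ on a subspace of codimension one by \eqref{eq:aldous}, so the
eigenvalue is simple. Each has multiplicity $(n+1)(n-1)^2(n-3)$.
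\end{proof}

\section{Circuit convergence}\label{sec:circuits}

Suppose that each gate acts on an edge sampled with probability proportional
to $w_e$. The second-moment operator is $\mathsf M_G=I-H_G/\sum_ew_e\ge0$.
After $p$ gates, the error $\|\mathsf M_G^p-\sP_n\|$ equals
$(1-\gap\mathsf M_G)^p$, where $\gap\mathsf M_G=\Delta(H_G)/\sum_ew_e$.

\begin{corollary}
For fixed $0<\varepsilon<1$, the open chain reaches operator-norm error
$\varepsilon$ after
\[
 \frac2{\pi^2}\Bigl(n^3+\frac8{\sqrt3\,\pi}\,n^2\log n+O(n^2)\Bigr)\log\frac1\varepsilon
\]
gates, and no sooner. For $n\ge4$, every edge distribution satisfies
$\gap\mathsf M_G\le\frac1{n(n-1)}$, and uniform all-to-all sampling attains
equality.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:chain}. For the second,
$\xi_*\perp\cG_n$ and $\ip{\xi_*}{h_e\xi_*}=\frac1{n(n-1)}$ for every pair $e$.
Theorem~\ref{thm:complete} gives the equality.
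\end{proof}

\begin{corollary}
The periodic chain satisfies $\Delta(H_{C_n})=\pi^2n^{-2}+O(n^{-3}\log n)$. On
the torus $(\mathbb Z/m\mathbb Z)^d$ with $n=m^d$ and $d$ fixed, $\Delta(H_G)$
has order $1/(n\log n)$ for $d=2$ and order $1/n$ for $d\ge3$.
\end{corollary}

\begin{proof}
On the cycle, let $\nu=\pi/(n+\ell)$. The positive function
$\sin\nu(y-x+\ell/2)$, $x<y$, shows that $\theta_{C_n}(t)=2(1-\cos\nu)$ for
$t=1-\sin(\nu\ell/2)/\sin(\nu+\nu\ell/2)$. Thus $\theta_{C_n}=2\alpha_n$, and
$\theta_{C_n}(t)=\pi^2n^{-2}+O(n^{-3}\log n)$ whenever $1\le1/t\le C\log n$.
Theorem~\ref{thm:graphs} gives the upper bound, and
Propositions~\ref{prop:second} and \ref{prop:comparison} give the lower bound
outside the encounter sectors.

For an eigenvalue $\lambda\le2\alpha_n$ in an encounter sector, repeat the
proof of Proposition~\ref{prop:lower} with two changes. Since
$\lambda\le\frac23\alpha_{C_n}$, inequality \eqref{eq:aldous} replaces
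Lemma~\ref{lem:even}, and parity is not needed. Since every interval of four
sites lies in one of two fixed spanning paths, \eqref{eq:rough} on these paths
replaces \eqref{eq:sharp}. We obtain $\lambda\ge\theta_{C_n}(t)-Cn^{-3}$ with
$1/t=C\log n$.

On the torus, passing to the difference of the two walkers identifies
$\theta_G$ with the lowest eigenvalue of the graph Laplacian on functions
vanishing at the origin. Let $\Sigma$ be the sum of the reciprocals of the
non-zero Laplacian eigenvalues. By Fourier expansion, the constant part and
the mean-zero part of such a function each have squared norm at most $\Sigma$
times its energy. The shifted Green function gives equality for the constant
part. Hence $\Sigma\le1/\theta_G\le2\Sigma$. The eigenvalues are comparable to
$|j|^2/m^2$ for $j\in\mathbb Z^d\cap(-m/2,m/2]^d$, so $\Sigma$ has order
$n\log n$ for $d=2$ and $n$ for $d\ge3$. Apply Theorem~\ref{thm:graphs}.
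\end{proof}

On the cycle, the gap is thus asymptotically one half of the Laplacian upper
bound in \cite[Corollary~9.4]{LZ}.

\section{Further questions}\label{sec:questions}

The encounter sectors carry the gap on $K_n$ for all $n\ge4$, but on the path
we have shown this only for large $n$. Do they carry the gap on every weighted
graph with at least four vertices? A positive answer would reduce the
second-moment gap exactly to a four-particle problem. It would also be
interesting to find the coefficient of $n^{-3}$ in \eqref{eq:main}, if it
exists, and to decide whether higher moments have the same expansion.

\appendix

\section{Exact calculations in the balanced sectors}\label{app}

We treat the sectors left open in Proposition~\ref{prop:half}. Throughout,
$n\ge4$.

\begin{lemma}\label{lem:1111}
We have $\kappa_n(1,1,1,1)\ge1$.
\end{lemma}

\begin{proof}
Let $V=\Sp{(n-1,1)}$. View a symmetric vector $\xi$ as an equivariant operator
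on $V\otimes V$, from replicas $3,4$ to replicas $1,2$. It is a scalar on
$\Lambda^2V$ and a scalar $c_j$ on each summand $\Sp{(n-j,j)}$, $j=0,1,2$, of
the symmetric square. It lies in $\cG_n$ exactly when $c_0=c_1=c_2$.

The space on which both copies of $\tau_e$ equal $-1$ is spanned by a unit
vector $u_e$ in the symmetric square. Let $\pi_j$ be the squared norm of its
component in $\Sp{(n-j,j)}$. Then
\[
 \|q_e\xi\|^2=2\|\xi u_e-\ip{u_e}{\xi u_e}u_e\|^2=2\min_c\sum_j\pi_j|c_j-c|^2 .
\]
As in Lemma~\ref{lem:imbalance}, $\sum_eu_eu_e^*$ acts on $\Sp{(n-j,j)}$ by
$\frac14(2\epsilon(1)-\epsilon(j))\ge\frac12$. Taking traces gives
$\binom n2\pi_j\ge\frac12\dim\Sp{(n-j,j)}$. Hence $\ip\xi{R_n\xi}$ is at least
the squared distance from $\xi$ to $\cG_n$.
\end{proof}

In the other sectors, consider the form
\[
 \mathfrak b(u,v)=2\ip uv-n\ip u{\sQ_nv}
\]
on the range of $\sP_{n-1}$. Its number of negative squares is the number of
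eigenvalues of $T_n$ greater than $2$. Since $T_n=n$ on $\cG_n$, it suffices to
bound this number by the dimension of $\cG_n$ in the sector.

Use the labels $-,0,+$ for the $\Sn_{n-1}$-modules with second row
$r-1,r,r+1$. Let $f_-,f_0,f_+$ be their dimensions, taken to be zero when the
diagram does not exist. Put $F=f_-+f_0$ and $F'=f_0+f_+$. The vectors
$D_{ij}=\Omega_i^{13}\otimes\Omega_j^{24}$ form an orthonormal basis of the range
of $\sD_{n-1}$.

In replicas $1,3$, the $\Sn_{n-1}$-fixed space is spanned by the $\Sn_n$-fixed
vector $\sum_i\sqrt{f_i/F}\,\Omega_i$ and at most one unit vector orthogonal to
it. By Frobenius reciprocity, the latter generates a standard module. The
same holds in replicas $2,4$. Let $d$ be the product of the two fixed vectors
and $\hat d$ the product of the two orthogonal vectors, when both exist. Then
$\sQ_nd=d$ and $\|\sQ_n\hat d\|^2=1/(n-1)$, while $\sQ_n$ kills the mixed
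products. In this basis $\mathfrak b$ is diagonal, with entry $2-n$ on $d$,
entry $\frac{n-2}{n-1}$ on $\hat d$, and entry $2$ on the mixed products.

\begin{lemma}\label{lem:mixed}
In the sector $(r,r+1,r,r+1)$ with $r\ge1$, we have $T_n\le2$ on
$\cS_n\ominus\cG_n$.
\end{lemma}

\begin{proof}
The range of $\sX_{n-1}$ is spanned by $X=\Omega_0^{14}\otimes\Omega_0^{23}$.
Both factors generate standard modules, so
$\mathfrak b(X,X)=\frac{n-2}{n-1}$. By \eqref{eq:overlap},
$\sD_{n-1}X=D_{00}/f_0$. Put $\sigma=(FF')^{-1/2}$. With a suitable sign for
$\hat d$, the components of $D_{00}$ along $d,\hat d$ are
$\sigma f_0,-\sigma\sqrt{f_-f_+}$, and those of $D_{-+}$ are
$\sigma\sqrt{f_-f_+},-\sigma f_0$.

The modules $-$ and $+$ have no common constituent under $\Sn_{n-2}$, so
\eqref{eq:coset} gives $\ip{D_{-+}}{\sQ_nX}=0$. As $\ip dX=\sigma$, it follows
that $\ip{\hat d}{\sQ_nX}=\sigma\sqrt{f_-f_+}/f_0$. Thus
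\[
 \mathfrak b(d,X)=(2-n)\sigma,\qquad
 \mathfrak b(\hat d,X)=-(n+2)\sigma\sqrt{f_-f_+}/f_0 .
\]
The squares of the entries between $X$ and the mixed products sum to
$4\sigma^2(f_-+f_+)/f_0$. If $f_+=0$, the terms involving $\hat d$ are absent.
There is only one negative square provided that the Schur complement at $X$ is
non-negative, that is,
\begin{equation}\label{eq:schur}
 \frac{n-2}{n-1}FF'+n-2-\frac{(n-1)(n+2)^2}{n-2}\,\frac{f_-f_+}{f_0^2}
 -\frac{2(f_-+f_+)}{f_0}\ge0 .
\end{equation}
Since $f_0(f_-+f_+)\le FF'$, a sufficient condition is
\[
 \frac{n-2}{n-1}f_0^2\ge\frac{(n-1)(n+2)^2}{n-2}\,\frac{f_-f_+}{FF'}+2 .
\]
This holds if $f_+=0$, because $f_0\ge2$. Suppose that $f_+>0$. The condition
holds for $r=1$ and $n\ge7$, where $f_0=n-2$ and $f_-/F=1/(n-1)$. It holds for
$r\ge2$ and $n\ge8$, where $f_0\ge(n-1)(n-2)/3$ by \eqref{eq:dim}. In the
remaining cases $(n,r)=(5,1),(6,1),(7,2)$, the triples $(f_-,f_0,f_+)$ are
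$(1,3,2)$, $(1,4,5)$ and $(5,9,5)$. The left side of \eqref{eq:schur} is then
$40/27$, $12$ and $1225/9$.
\end{proof}

\begin{lemma}\label{lem:equal}
In the sector $(r,r,r,r)$ with $r\ge2$, we have $T_n\le2$ on
$\cS_n\ominus\cG_n$.
\end{lemma}

\begin{proof}
If $n=2r$, then $\sP_{n-1}=\sP_n$ on the sector. Otherwise put
$\rho=n-2r+1\ge2$. The dimension formula gives
\[
 p=\frac{f_-}F=\frac{r(\rho+1)}{n\rho},\qquad
 p'=\frac{f_0}F=\frac{(r+\rho)(\rho-1)}{n\rho},\qquad
 (1-\rho^{-2})f_*=\frac n{n-1}\,\frac{f_-f_0}F,
\]
where $f_*=\dim\Sp{(n-r-1,r-1)}$.

Let $\mathsf J$ exchange replicas $3$ and $4$. By \eqref{eq:overlap}, its
compression $\mathsf O$ to the range of $\sD_{n-1}$ is diagonal, with entry
$1/f_i$ on $D_{ii}$ and zero on the other two basis vectors. Put
$\gamma=n\ip{\hat d}{\sQ_n\mathsf J\hat d}$. For $v\perp d$ in this range,
\begin{equation}\label{eq:pm}
 \tfrac12\mathfrak b(v\pm\mathsf Jv,\,v\pm\mathsf Jv)
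 =2\|v\|^2\pm2\ip v{\mathsf Ov}-\Bigl(\frac n{n-1}\pm\gamma\Bigr)|\ip{\hat d}v|^2 .
\end{equation}
The two families of vectors are $\mathfrak b$-orthogonal and together have
codimension at most two. It therefore suffices to show that \eqref{eq:pm} is
non-negative.

To compute $\gamma$, use $\sQ_nD_{--}=pd+p'\sQ_n\hat d$,
$\sQ_nD_{00}=p'd+p\sQ_n\hat d$ and
$\ip d{\mathsf Jd}=\ip d{\mathsf J\hat d}=1/F$. These give
\[
 \ip{D_{--}}{\sQ_n\mathsf JD_{00}}=\frac{1-pp'}F+\frac{pp'\gamma}n .
\]
In Young's orthogonal form, the transposition $(n-1\ \,n)$ connects $f_*$
tableaux of type $0$ to tableaux of type $-$, each with coefficient
$(1-\rho^{-2})^{1/2}$. By \eqref{eq:coset}, the same inner product equals
\[
 \frac{n-1}n\,\frac{f_*(1-\rho^{-2})^2}{f_-f_0}=\frac{1-\rho^{-2}}F .
\]
Hence $\gamma=\frac nF\bigl(1-\frac1{\rho^2pp'}\bigr)$. Since
$\rho^2pp'=r(r+\rho)(\rho^2-1)/(2r+\rho-1)^2\ge3/4$, we have
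$-\frac n{3F}\le\gamma\le\frac nF$.

For $n\ge6$, we have $n/F\le2/3$ and $0\le\mathsf O\le1/4$. Both forms in
\eqref{eq:pm} are non-negative, because $\frac65+\frac23<2$ and
$\frac65+\frac29<\frac32$.

For $n=5$, we have $(f_-,f_0)=(3,2)$ and $\gamma=-1/24$, so the form with the
plus sign is non-negative. For the minus sign, use the basis consisting of
$\hat d$ and the normalised sum and difference of the mixed products. The
matrix of the form is
\[
 \begin{pmatrix}29/120&2\sqrt3/15&0\\ 2\sqrt3/15&6/5&0\\ 0&0&2\end{pmatrix},
\]
which is positive definite.
\end{proof}

\end{document}
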